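# Explorability with Uncountably Many Tokens

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automaton is $\kappa$-explorable if $\kappa$ runs, built on the fly, always suffice to contain an accepting one. This notion has been studied for finite and countable $\kappa$. We classify parity automata by the number of tokens they need when countably many are not enough. We associate with every automaton a *dimension* in $\{1,2,\dots,\infty\}$, computable in PSPACE, which determines this number up to one fixed cardinal characteristic of the continuum. The resulting hierarchy is infinite and strict. Whether a given four-state automaton is $\aleph_1$-explorable is independent of ZFC, and deciding whether ZFC proves that an automaton needs continuum many tokens is PSPACE-complete. Under Martin's axiom, every automaton needs either countably many tokens or continuum many. The classification extends to all covering numbers of Cantor space definable in the monadic theory of the binary tree.

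## 1. Introduction

Non-determinism lets an automaton act on information that it does not yet have. How much a given automaton relies on this ability is a basic question, and it matters in synthesis, where future inputs are unavailable. History-deterministic automata [HP06] do not rely on it at all: one run, built letter by letter, accepts every word of the language. Hazard, Idir and Kuperberg [HK23, HIK26] measure the other automata by a cardinal. An automaton is *$\kappa$-explorable* if one can move $\kappa$ tokens along its transitions, without seeing the future, so that every word of the language is accepted by some token.

Their work concerns finite and countable $\kappa$. They also exhibit automata for which countably many tokens fail, and observe that one token per accepted word always suffices. Regular languages satisfy the continuum hypothesis [Niw91], so one might expect a hierarchy with three levels: finite, countable and continuum.

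We show that ZFC does not settle whether this picture is right. Above the countable level there can be further levels, and the position of an automaton among them is governed by a finite, computable invariant.

**Summary of the contributions.** Let $\mathrm{tok}(\mathcal A)$ be the least infinite cardinal $\kappa$ such that $\mathcal A$ is $\kappa$-explorable, and let $\mathfrak c=2^{\aleph_0}$. We compare $\mathrm{tok}(\mathcal A)$ with two kinds of covering numbers.

- For $d\ge1$, $\mathfrak l_d$ is the least number of trees needed to cover $2^\omega$, if each tree must avoid splitting at the levels in some residue class modulo $d$. We put $\mathfrak l_\infty=\aleph_0$.
- $\mathfrak{loc}$ is the least number of binary trees needed to cover $\omega^\omega$.

**Theorem A.** *Every parity automaton $\mathcal A$ has a dimension $d=\dim(\mathcal A)\in\{1,2,\dots,\infty\}$, computable in polynomial space, such that*
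$$\mathfrak l_d\ \le\ \mathrm{tok}(\mathcal A)\ \le\ \max(\mathfrak l_d,\mathfrak{loc}).$$
*For every finite $d$, each of the two bounds is attained by an automaton of dimension $d$.*

The dimension is a complete invariant in the following sense. In statements about provability we assume that ZFC is consistent.

**Theorem B.** *Let $\mathcal A$ and $\mathcal B$ be parity automata.*

1. *ZFC proves $\mathrm{tok}(\mathcal A)=\mathfrak c$ if and only if $\dim(\mathcal A)=1$.*
2. *ZFC proves "if $\mathcal A$ is $\aleph_1$-explorable then $\mathfrak c<\aleph_\omega$" if and only if $\dim(\mathcal A)$ is finite. For finite dimension $d$ it proves $\mathfrak c\le\mathrm{tok}(\mathcal A)^{+(d-1)}$. For infinite dimension, $\aleph_1$-explorability is consistent with an arbitrarily large continuum.*
3. *ZFC proves $\mathrm{tok}(\mathcal A)\le\max(\mathrm{tok}(\mathcal B),\mathfrak{loc})$ if and only if $\dim(\mathcal A)\ge\dim(\mathcal B)$.*

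*These three provability problems are PSPACE-complete. If $2\le\dim(\mathcal A)<\infty$, then the $\aleph_1$-explorability of $\mathcal A$ is independent of $\mathrm{ZFC}+\mathfrak c=\aleph_2$.*

The three-level picture is recovered under Martin's axiom.

**Theorem C.** *For every parity automaton $\mathcal A$, either $\mathrm{tok}(\mathcal A)=\aleph_0$ or $\mathrm{tok}(\mathcal A)\ge\mathfrak p$. Under Martin's axiom, therefore, $\mathrm{tok}(\mathcal A)\in\{\aleph_0,\mathfrak c\}$.*

Finally, Theorem 6.2 extends the classification to every family of sets of branches definable in monadic second-order logic (MSO) on the binary tree. In particular, one can decide whether ZFC proves that such a covering number equals $\mathfrak c$.

**Related Works.** Explorability is defined for arbitrary cardinals in [HIK26, Section 5.1]. Later work includes explorable pushdown automata [BL25], and the 2-token theorem [LP25] for the case of one token. We know of no earlier classification of uncountable token numbers. Finkel [Fin11] found questions on one-counter and two-tape automata that are independent of ZFC. Those models can encode computations, whereas here the automata are finite and the independence can itself be decided.

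The cardinals that we use come from set theory. The number $\mathfrak l_2$ is the homogeneity number $\mathfrak{hm}$ of continuous Ramsey theory [GKKS02, GGK04], and $\mathfrak{loc}$ is a localization number in the sense of Newelski and Rosłanowski [NR93]. The inequality $\mathfrak l_d\le\mathfrak l_{d+1}^+$ follows Kuratowski's characterization of the alephs [Kur51], see also [AG04].

Steprāns [Ste99] proved the analogous inequality for coverings of Euclidean space by smooth surfaces, and separated consecutive dimensions by forcing. Section 5 proves the version of his separation that we need, on Cantor space and with $\mathfrak{loc}$ kept small. Its case $d=1$ is known from the Sacks model [GKKS02, NR93]. Our contribution is the invariant of Section 3, the dichotomy of Section 4, and the decision procedures that follow.

**History of this work.** We first tried to show that the bound $\mathfrak c\le\mathrm{tok}(\mathcal A)^{+(d-1)}$ can be attained for every $d$. We did not obtain a complete proof for $d\ge3$, and we make no claim about it. The forcing of Section 5 is the part of that attempt needed for Theorem B.

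## 2. Explorability and covering numbers

### 2.1 Preliminaries

Let $\Gamma$ be a countable set. The *tree* of $X\subseteq\Gamma^\omega$ is the set of finite prefixes of its members, and $[T]$ is the set of branches of a tree $T$. A node is *splitting* if it has at least two children. The set $X$ is *binary* if no node of its tree has three children. It *omits the residue $i$ modulo $d$* if no splitting node has length congruent to $i$ modulo $d$.

We write $\kappa^{+n}$ for the $n$-th successor of $\kappa$. We use Bell's theorem [Bel81]: in a $\sigma$-centered partial order, any fewer than $\mathfrak p$ dense sets are all met by some filter. Martin's axiom implies $\mathfrak p=\mathfrak c$.

### 2.2 Automata

Automata have a finite alphabet $\Sigma$, a finite set of states $Q$, an initial state $q_0$, and acceptance conditions on transitions. They are completed by an implicit rejecting sink.

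A *resolver from $p$* is a map $\sigma:\Sigma^*\to Q$ such that $\sigma(\varepsilon)=p$ and each $(\sigma(u),a,\sigma(ua))$ is a transition. It *accepts* an infinite word if the run it builds on that word is accepting. Resolvers start from $q_0$ unless stated otherwise. A strategy with $\kappa$ tokens is a family of $\kappa$ resolvers. Thus $\mathcal A$ is $\kappa$-explorable exactly when some $\kappa$ resolvers together accept $L(\mathcal A)$.

It is enough to treat Büchi automata, by the construction of [HIK26, Section 5.4]. Take one copy of a parity automaton with no accepting transition. For each even priority $l$, add a copy in which $l$ is accepting and larger priorities are forbidden, and allow a jump from the first copy to the others at any time.

A resolver of this Büchi automaton projects to a resolver of the parity automaton accepting at least the same words. Conversely, a resolver of the parity automaton is simulated by countably many resolvers, one for each $l$ and each jump time. So $\mathrm{tok}$ is unchanged. The dimension of a parity automaton will be that of this Büchi automaton.

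### 2.3 Covering numbers

The cardinal $\mathfrak l_d$ is the least size of a cover of $2^\omega$ by sets that each omit a residue modulo $d$. The cardinal $\mathfrak{loc}$ is the least size of a cover of $\omega^\omega$ by binary sets. These sets are nowhere dense, so $\mathfrak{loc}$ and all $\mathfrak l_d$ with $d$ finite are uncountable.

**Lemma 2.1.** *Let $X\subseteq\Gamma^\omega$ be binary, with its splitting nodes coloured by finitely many colours. For finite $d$, the set $X$ is a union of at most $\mathfrak l_d$ sets, each having fewer than $d$ colours on its splitting nodes.*

*Proof.* Suppose that $r\ge d$ colours occur. Divide them into $d$ non-empty classes, numbered $0$ to $d-1$. Number the two children of each splitting node $0$ and $1$.

For $x\in X$, define $h(x)\in2^\omega$ in blocks of $d$ bits. The $k$-th block is zero, with one exception: if $x{\restriction}k$ is a splitting node of class $i$, then bit $i$ of the block is the number of the child $x{\restriction}(k+1)$.

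If $x$ and $x'$ split at a node of class $i$, then $h(x)$ and $h(x')$ first differ at a position congruent to $i$. So the preimage of a set omitting a residue has fewer than $r$ colours on its splitting nodes. This covers $X$ by $\mathfrak l_d$ sets with fewer than $r$ colours each. We repeat the argument at most $r$ times. ∎

**Lemma 2.2.** *We have $\mathfrak l_1=\mathfrak c$ and $\mathfrak l_{d+1}\le\mathfrak l_d\le\mathfrak l_{d+1}^+$. Hence $\mathfrak c\le\mathfrak l_d^{+(d-1)}$.*

*Proof.* A set with no splitting node has at most one member, so $\mathfrak l_1=\mathfrak c$. Lemma 2.1, applied to the colouring of nodes by length modulo $d+1$, gives $\mathfrak l_{d+1}\le\mathfrak l_d$.

For the other inequality, let $\kappa=\mathfrak l_{d+1}$ and fix a cover witnessing it. We may assume $\kappa<\mathfrak c$. Fix $Y\subseteq2^\omega$ of size $\kappa^+$. Let $x\oplus y$ be obtained by inserting one bit of $y$ after every $d$ bits of $x$.

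For each $x$, there are distinct $y,y'\in Y$ such that $x\oplus y$ and $x\oplus y'$ lie in the same set $X$ of the cover. Then $X$ does not omit the residue $d$, so it omits some $i<d$. The section $\{x':x'\oplus y\in X\}$ contains $x$ and omits $i$ modulo $d$. There are at most $\kappa^+$ sections. ∎

### 2.4 Examples

**Example 2.3.** The automaton $\mathcal K_d$ reads $\{0,1\}$. It waits in its initial state, and may at any time enter a cycle of length $d$ whose transitions are accepting. Once per turn it must predict the next letter, by moving to a state that can read only that letter. It has $d+2$ states besides the sink, and accepts every word.

Consider the words accepted by a given resolver that enter the cycle after a given prefix. They form a set omitting a residue modulo $d$. Conversely, any set omitting a residue is accepted by a single resolver. Hence $\mathrm{tok}(\mathcal K_d)=\mathfrak l_d$.

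**Example 2.4.** The automaton $\mathcal M$ accepts $(a^*b)^\omega$, which we identify with $\omega^\omega$. From the second block $a^nb$ on, it can read $b$ only at a position that it has marked one step in advance. It can mark at most two positions per block.

A resolver accepts a countable union of binary sets, and each binary set is accepted by a single resolver. Hence $\mathrm{tok}(\mathcal M)=\mathfrak{loc}$.

## 3. The dimension of an automaton

In this section and the next, $\mathcal A$ is a Büchi automaton. We define its dimension, then prove the two inequalities of Theorem A.

### 3.1 Forks

We write $p\to_v q$ if there is a path from $p$ to $q$ labelled $v$, and $p\Rightarrow_v q$ if there is one containing an accepting transition. The *type* $\mathrm{tp}(v)$ is this pair of relations. Types form a finite monoid, and we also use them as subscripts of arrows.

Let $u\in\Sigma^*$, and let $e$ be an idempotent type such that the set $E$ of non-empty words of type $e$ is not empty. The set $E$ is closed under concatenation. Let $Y$ be the set of states reached from $q_0$ by any word of $uE$. A *loop state* is a state $p\in Y$ with $p\Rightarrow_e p$. We call $(u,e)$ a *frame* if it has a loop state.

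**Definition 3.1.** A *fork* for $e$ is a triple of words $(x,y,z)$ such that $x\in E\Sigma^*$, $y,z\in\Sigma^*E$, $xy,xz\in E$, and $y$ and $z$ begin with different letters. It *spares* a state $p$ if there is a state $r$ with
$$p\to_x r,\qquad r\to_y p,\qquad r\to_z p.$$
Otherwise it *kills* $p$.

The *dimension* $\dim(\mathcal A)$ is the least $d$ such that, for some frame $(u,e)$, there are $d$ forks for $e$ that together kill all loop states. It is $\infty$ if there is no such $d$.

A fork spares $p$ when a token starting in $p$ can return there without knowing in advance which of $y$ and $z$ will come. A finite dimension is between $1$ and $|Q|$.

**Lemma 3.2.** *Consider an accepting run on $ug_0g_1\cdots$, where all $g_j\in E$, and let $p_j$ be its state after $ug_0\cdots g_j$. There is a loop state $p$ such that $p\to_e p_j\to_e p$ for all large $j$.*

*Proof.* Let $p$ be equal to $p_j$ for infinitely many $j$. An accepting transition occurs between two of these occurrences, so $p$ is a loop state. Every late $p_j$ lies strictly between two occurrences. ∎

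### 3.2 The lower bound

**Proposition 3.3.** *If $\dim(\mathcal A)=d$ is finite, then $\mathfrak l_d\le\mathrm{tok}(\mathcal A)$.*

*Proof.* Fix a frame $(u,e)$, a word $g\in E$, and forks $(x_i,y_i,z_i)_{i<d}$ that together kill all loop states. For $\beta\in2^\omega$ put $w_\beta=ugv_0v_1\cdots$, where, with $i=j\bmod d$,
$$v_j=x_iy_i\ \text{ if }\beta(j)=0,\qquad v_j=x_iz_i\ \text{ if }\beta(j)=1.$$
Each $w_\beta$ is in $L(\mathcal A)$, since the frame has a loop state.

Let $\sigma$ be a resolver, and put $p_j(\beta)=\sigma(ugv_0\cdots v_{j-1})$. For a loop state $p$ and $s\in2^{<\omega}$, let $X(\sigma,p,s)$ be the set of all $\beta$ extending $s$ such that
$$p\to_e p_j(\beta)\to_e p\qquad\text{for all }j\ge|s|.$$
By Lemma 3.2, if $\sigma$ accepts $w_\beta$ then $\beta$ lies in one of these countably many sets.

Suppose that $\beta,\beta'\in X(\sigma,p,s)$ first differ at $j$, and let $i=j\bmod d$. On $w_\beta$ and $w_{\beta'}$, the resolver is in the same state $r$ after $ugv_0\cdots v_{j-1}x_i$. We have $p\to_e p_j(\beta)\to_{x_i}r$, and $x_i$ begins with a word of $E$. So $p\to_{x_i}r$. Likewise, $y_i$ and $z_i$ end with words of $E$, so $r\to_{y_i}p$ and $r\to_{z_i}p$. Thus fork $i$ spares $p$.

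Some fork kills $p$, so $X(\sigma,p,s)$ omits a residue modulo $d$. If $\kappa$ resolvers accept $L(\mathcal A)$, then $\kappa\cdot\aleph_0$ such sets cover $2^\omega$. ∎

### 3.3 The upper bound

A token cannot recognize a Ramsey factorization while reading the word. We therefore replace it by a factorization over a prefix code. For a frame $(u,e)$, let
$$D=\{v\in\Sigma^*EE:\ e\cdot\mathrm{tp}(v)=e\},$$
and let $P$ be the set of words of $D$ with no proper prefix in $D$. We call them *blocks*. No block is a prefix of another, so we identify sequences of blocks with their concatenations.

Fix $U\in uEE$, and write $U=U^-U^+$ with $U^-\in uE$ and $U^+\in E$. Write each block as $v=v^-v^+$ with $v^-\in\Sigma^*E$ and $v^+\in E$. For $s\in P^*$, let $w(s)$ be the word $Us$ without its last factor, which is $v^+$ for the last block $v$ of $s$, or $U^+$ if $s$ is empty. Then:

$(\ast)$ if $s$ is a proper prefix of $s'$ in $P^*$, then $w(s')\in w(s)E$.

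Indeed, if $s'=sv_1\cdots v_k$, the remaining factor has type
$$e\cdot\mathrm{tp}(v_1\cdots v_{k-1})\cdot\mathrm{tp}(v_k^-)=e\cdot\mathrm{tp}(v_k^-)=e\cdot\mathrm{tp}(v_k^-)\cdot e=e\cdot\mathrm{tp}(v_k)=e.$$

**Lemma 3.4.** *$L(\mathcal A)$ is the union of the countably many sets $UP^\omega$, over all frames $(u,e)$ and all $U\in uEE$.*

*Proof.* By $(\ast)$, we have $UP^\omega\subseteq uE^\omega\subseteq L(\mathcal A)$.

Conversely, by Ramsey's theorem an accepted word can be written $ug_0g_1\cdots$, with all $g_j$ of the same idempotent type $e$. By Lemma 3.2, $(u,e)$ is a frame. Take $U=ug_0g_1$.

Suppose that a prefix $s$ of $g_2g_3\cdots$ has been cut into blocks, so that $e\cdot\mathrm{tp}(s)=e$. For large $j$ we have $g_2\cdots g_j=sv$, where $v$ ends with $g_{j-1}g_j$. Moreover $e\cdot\mathrm{tp}(v)=e\cdot\mathrm{tp}(sv)=e$. So $v\in D$, and some prefix of $v$ is the next block. ∎

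**Proposition 3.5.** *Let $d=\dim(\mathcal A)$. Then $L(\mathcal A)$ is a union of at most $\max(\mathfrak l_d,\mathfrak{loc})$ compact sets, each accepted by a single resolver.*

*Proof.* By Lemma 3.4, it suffices to cover one set $UP^\omega$. We proceed in three steps.

*Spacing the splitting nodes.* For $j\in\{0,1,2\}$, group a sequence of blocks into a first group of $j$ blocks, followed by groups of three. Cover the grouped sequences by $\mathfrak{loc}$ binary sets.

Intersecting the three covers, we cover $P^\omega$ by $\mathfrak{loc}$ sets in whose trees each node has at most two descendants three levels below it. Let $X$ be one of them. It is binary, and any two splitting nodes on a branch are at distance at least three.

*Choosing a loop state.* Let $s$ be a splitting node of $X$, with children $sv$ and $sv'$. These have unique children $s_1$ and $s_2$. Since $v$ and $v'$ are incomparable, we can write
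$$w(s_1)=w(s)\,xy,\qquad w(s_2)=w(s)\,xz,$$
where $y$ and $z$ begin with different letters.

The word $x$ begins with the last factor of $Us$, which is in $E$. The words $y$ and $z$ end with the first factors of the last blocks of $s_1$ and $s_2$, which are in $\Sigma^*E$. Together with $(\ast)$, this shows that $(x,y,z)$ is a fork. Colour $s$ by the set of loop states that this fork spares.

If $d$ is finite, Lemma 2.1 divides $X$ into at most $\mathfrak l_d$ sets with fewer than $d$ colours each. If $d=\infty$, keep $X$ whole. Let $T$ be the tree of one of the resulting sets, and pick one fork for each colour occurring in $T$. There are finitely many of these forks, and fewer than $d$, so they all spare some loop state $p$. Hence the fork of every splitting node of $T$ spares $p$.

*Building the resolver.* Call a node of $T$ a *checkpoint* if it is the root or its parent is not splitting. Every splitting node is a checkpoint. We define a resolver that is in state $p$ after $w(s)$, for every checkpoint $s$.

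On $w(\varepsilon)=U^-$ it follows a path to $p$. From a checkpoint $s$ it continues as follows.

- If $s$ has a single child $s'$, it follows a path $p\Rightarrow p$ on the factor between $w(s)$ and $w(s')$. Such a path exists by $(\ast)$.
- If $s$ is splitting, with fork $(x,y,z)$, it follows a path $p\to_x r$ witnessing that the fork spares $p$. According to the next letter, it then follows $r\to_y p$ or $r\to_z p$. This leads to the checkpoint $s_1$ or $s_2$.

On all other inputs it moves arbitrarily. The nodes $s_1$ and $s_2$ are not splitting, so the first case occurs infinitely often on every branch. The resolver therefore accepts the compact set $U[T]$. ∎

## 4. Explorability under Martin's axiom

We prove Theorem C. Assume that $\mathcal A$ is not $\aleph_0$-explorable. We build a $\sigma$-centered partial order whose generic word defeats any given resolvers.

By Lemma 3.4, some set $UP^\omega$ is not accepted by countably many resolvers. Let $Y$ be the set of states reached by $U$. For every block $v$, the set of states reached from $Y$ by $v$ is again $Y$, because $e\cdot\mathrm{tp}(v)=e$.

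Call $X\subseteq P^\omega$ *null* if it is accepted by countably many resolvers from states of $Y$. Null sets form a $\sigma$-ideal, and $P^\omega$ is not null. If $X$ is null and $s\in P^*$, then $sX$ is null, since every state of $Y$ is reached from $Y$ by $s$.

A *team* of size $k\ge0$ is a tuple $F=(\sigma_1,\dots,\sigma_k)$ of resolvers from states of $Y$. For $s\in P^*$, let $F(s)\in Y^k$ be its tuple of states after $s$. Let $F^s$ be the team of the resolvers $t\mapsto\sigma_i(st)$.

For $I\subseteq[1,k]$, the word $s$ is *$I$-quiet* for $F$ if no $\sigma_i$ with $i\in I$ takes an accepting transition on $s$. It is *quiet* if it is $[1,k]$-quiet. Let $Z(F)$ be the set of all $x\in P^\omega$ whose prefixes are all quiet.

**Definition 4.1.** A *rule* of size $k$ is a set $\rho$ of pairs $(I,R)$, where $I\subseteq[1,k]$ and $R\subseteq Y^k$. A team $F$ *obeys* $\rho$ if $F(s)\in R$ whenever $(I,R)\in\rho$ and $s$ is non-empty and $I$-quiet.

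For $\bar q\in Y^k$, the pair $(\rho,\bar q)$ is *robust* if $Z(F_1)\cap\dots\cap Z(F_m)$ is not null whenever $F_1,\dots,F_m$ obey $\rho$ and start in $\bar q$. A team is *robust* if it obeys some $\rho$ such that $(\rho,F(\varepsilon))$ is robust.

There are countably many rules, and the empty team is robust.

**Lemma 4.2.** *Let $G$ be a robust team and $\tau$ a resolver from a state of $Y$. There is a non-empty $t\in P^*$, quiet for $G$, such that $(G,\tau)^t$ is robust.*

*Proof.* Let $G$ have size $k$, and let $\rho$ witness its robustness. Put
$$R_0=\{(G,\tau)(t): t\text{ is non-empty and quiet for }G\}.$$
This set is not empty, since $Z(G)$ is not null. Let $\rho'$ consist of the pair $([1,k],R_0)$ and the pairs $(I,R\times Y)$ for $(I,R)\in\rho$. Then $(G,\tau)^t$ obeys $\rho'$ for every $t$ that is quiet for $G$. So it suffices to find $\bar q\in R_0$ such that $(\rho',\bar q)$ is robust.

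Suppose there is none. For each $\bar q\in R_0$, choose a finite family $\mathcal F_{\bar q}$ of teams that obey $\rho'$ and start in $\bar q$, such that $\bigcap_{F\in\mathcal F_{\bar q}}Z(F)$ is null. Let $m$ bound the sizes of these families.

We define $N=m|R_0|$ teams of size $k+1$, acting in phases. The *front* of such a team is its first $k$ resolvers. The first phase lasts one block, during which all the teams follow $(G,\tau)$.

Suppose that a phase ends and no front has yet taken an accepting transition. Each team has just followed a team obeying $\rho'$, so its tuple of states is in $R_0$. Some $m$ teams therefore share a tuple $\bar q$. In the next phase, these follow members of $\mathcal F_{\bar q}$, each member being followed at least once. Every other team follows some member of the family attached to its own tuple.

This phase ends after the first block on which some resolver takes an accepting transition. Once a front has taken one, no new phase starts, and each team keeps following the same team forever. The resolvers can detect the ends of blocks, because $P$ is a prefix code.

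The fronts $G_1,\dots,G_N$ start in $G(\varepsilon)$ and obey $\rho$. To see this, take a non-empty $I$-quiet word. Its part since the last switch before its end is non-empty and $I$-quiet for the team being followed, and that team obeys $\rho'$. By robustness, $X=Z(G_1)\cap\dots\cap Z(G_N)$ is not null.

Let $x\in X$. If there are infinitely many phases on $x$, then the last resolver of one of the $N$ teams accepts $x$. Otherwise some phase starts after a prefix $t$ and never ends. In that case $x$ belongs to the null set $t\cdot\bigcap_{F\in\mathcal F_{\bar q}}Z(F)$, where $\bar q$ is determined by $t$. So $X$ is a countable union of null sets, a contradiction. ∎

*Proof of Theorem C.* A condition is a pair $(s,F)$, where $s\in P^*$ and $F$ is a team such that $F^s$ is robust. We put $(st,F')\le(s,F)$ if $t$ is quiet for $F^s$ and every resolver of $F$ occurs in $F'$.

Consider finitely many conditions with the same $s$ and the same robust pair $(\rho,\bar q)$, and concatenate their teams. After $s$, the result obeys the rule that imposes $\rho$ separately on each part. This rule is robust at $(\bar q,\dots,\bar q)$, since any team obeying it splits into teams obeying $\rho$. So the conditions have a common extension, and the order is $\sigma$-centered.

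By Lemma 4.2, the conditions containing a given resolver are dense, and so are those with $|s|\ge j$ for a given $j$.

Take fewer than $\mathfrak p$ resolvers from $q_0$, and consider their continuations after $U$. Bell's theorem gives a filter meeting all the corresponding dense sets. The union of its first components is a word $x\in P^\omega$ on which each continuation takes only finitely many accepting transitions. So $Ux\in L(\mathcal A)$ is accepted by none of the given resolvers. ∎

## 5. Separating the dimensions

**Theorem 5.1.** *Assume CH.*

1. *For every finite $d\ge1$, there is a cardinal-preserving forcing extension in which $\mathfrak{loc}=\mathfrak l_{d+1}=\aleph_1$ and $\mathfrak l_d=\mathfrak c=\aleph_2$.*
2. *For every cardinal $\lambda$, there is a cardinal-preserving forcing extension in which $\mathfrak{loc}=\aleph_1$ and $\mathfrak c\ge\lambda$.*

### 5.1 The forcing

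Let $W$ be a disjoint union of chains. For (1) we take $d$ chains of type $\omega_2$. For (2) we take $\lambda$ chains with one element each, where we may assume $\lambda\ge\aleph_2$.

For $S\subseteq W$, consider non-empty finite words over the alphabet $\{0,1\}^S$. For $a\in S$, an *$a$-move* is a pair of such words of equal length that differ on coordinate $a$ and agree on every coordinate $b\not\ge a$.

A *condition* $p$ consists of a non-empty countable set $S_p\subseteq W$ and a sequence of pairs $(u_k^0,u_k^1)_{k<\omega}$ of words of equal length. We require that, for each $a\in S_p$, infinitely many of these pairs are $a$-moves. Put
$$[p]=\{u_0^{\beta(0)}u_1^{\beta(1)}\cdots:\beta\in2^\omega\}.$$
We let $q\le p$ if $S_q\supseteq S_p$ and the projection of $[q]$ to $S_p$ is contained in $[p]$.

A *history of length $k$* is a word $s=u_0^{\beta(0)}\cdots u_{k-1}^{\beta(k-1)}$. We write $p_s$ for the condition obtained by fixing these first $k$ choices. The conditions $p_s$, for histories of a given length, are predense below $p$.

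Countably many coordinates can be added to a condition. Fix the choice in a sufficiently sparse infinite set of pairs, and use those pairs for moves that change only one new coordinate.

A generic filter therefore yields $z\in(\{0,1\}^W)^\omega$ such that $z{\restriction}S_p\in[p]$ for each of its conditions $p$. Distinct coordinates of $z$ are distinct reals: if $b\not\ge a$, one side of any $a$-move makes coordinates $a$ and $b$ differ. So $\mathfrak c\ge|W|$ once cardinals are known to be preserved.

**Lemma 5.2.** *Given a condition $p$ and open dense sets $D_k$, there is $q\le p$ such that $q_s\in D_k$ for every history $s$ of $q$ of length $k+1$.*

*Proof.* Suppose that $k$ pairs of $q$ have been built, followed by a condition $r$ on the same coordinates. A bookkeeping gives a coordinate $a$, in such a way that each coordinate is eventually treated infinitely often.

Fix the choices of $r$ up to its next $a$-move, and merge that initial part into the next pair of $q$. Let $r'$ be the remainder.

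Treat the finitely many histories $s$ in turn. Extend the condition "$s$ followed by $r'$" into $D_k$. After fixing initial choices, this extension consists of a word $s'$ of the same length as $s$, followed by some $r''\le r'$. Replace $r'$ by $r''$. On the new coordinates, give both sides of every pair already built the values found in $s'$. Moves remain moves. The limit of this construction is $q$. ∎

It follows that $\aleph_1$ is preserved. It also follows that names are read continuously: if $\dot x$ names an element of $\omega^\omega$, then densely many $q$ force $\dot x=f(z{\restriction}S_q)$ for some continuous $f:[q]\to\omega^\omega$ in the ground model. In case (1), this gives $\mathfrak c\le\aleph_2^{\aleph_0}=\aleph_2$.

**Lemma 5.3.** *The forcing has the $\aleph_2$-chain condition.*

*Proof.* By CH, among any $\aleph_2$ conditions there are $\aleph_2$ whose supports form a $\Delta$-system, with root $\Delta$. At most $\aleph_1$ elements of $W$ lie below elements of $\Delta$. So we may assume that $\Delta$ is downward closed in each support.

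By CH again, two of these conditions $p,p'$ are isomorphic through an order isomorphism $\pi:S_p\to S_{p'}$ fixing $\Delta$. Assign to each $a\in S_p\cup S_{p'}$ infinitely many indices, disjointly, at which $p$ has an $a$-move, or a $\pi^{-1}(a)$-move if $a\notin S_p$.

At an index where $p$ has the pair $(u^0,u^1)$, use $u^0\cup\pi u^0$ as the first word. As the second word, use:

- $u^1\cup\pi u^1$, if the index is assigned to some $a\in\Delta$;
- $u^1\cup\pi u^0$, if it is assigned to some $a\in S_p\setminus\Delta$;
- $u^0\cup\pi u^1$, if it is assigned to some $a\in S_{p'}\setminus\Delta$;
- $u^0\cup\pi u^0$, otherwise.

In the two middle cases, $u^0$ and $u^1$ agree on $\Delta$, so the unions are well defined. This is a common extension of $p$ and $p'$. ∎

### 5.2 Covering the new reals

**Lemma 5.4.** *Let $f:[p]\to\omega^\omega$ be continuous. There is $q\le p$, with $S_q=S_p$, such that the image of $[q]$ is binary. In case (1), the image can also be made to omit a residue modulo $d+1$.*

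*Proof.* We treat case (1). For case (2), all references to residues are simply dropped.

*Coding histories by words.* Enumerate $S_p$ as $a_0,a_1,\dots$, possibly with repetitions, and let $\Gamma=S_p\cup\{\ast\}$. Cut $p$ into consecutive segments. Segment $k$ contains a chosen $a$-move for each $a\in\{a_0,\dots,a_k\}$, followed by some fixed choices specified below.

At position $k$, the letter $\ast$ denotes side $0$ of all unfixed pairs of segment $k$. A letter $a\in\{a_0,\dots,a_k\}$ denotes the same word, except that side $1$ is taken in the chosen $a$-move. Any other letter denotes the same word as $\ast$.

Each $s\in\Gamma^k$ thus denotes a history of $p$, and only finitely many histories arise for each $k$. Let $f_s$ be the map $y\mapsto f(sy)$ on the remaining tail of $p$.

Two words $s,t$ of equal length are *equivalent* if $f_s=f_t$. They are *separated at the node $\nu$* if the ranges of $f_s$ and $f_t$ lie above two different children of $\nu$. If $f_s(y)\ne f_t(y)$, then appending a long prefix of $y$ separates them. Equivalence survives appending the same word to both, and separation survives appending any words.

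So we can choose the fixed part of each segment so that any two words of equal length are equivalent or separated. Let $\chi(s,t)$ be the symbol "$=$" in the first case, and $|\nu|\bmod(d+1)$ in the second.

*Two ultrafilters.* Let $V$ be the set of words over $\Gamma\cup\{\mathsf x\}$ containing the variable $\mathsf x$, and let $v(b)$ denote the substitution of $b$ for $\mathsf x$. There are an idempotent ultrafilter $\mathcal U$ on $\Gamma^+$ and an ultrafilter $\mathcal V$ on $V$ such that every substitution maps $\mathcal V$ to $\mathcal U$.

This is the usual step in the ultrafilter proof of the Hales–Jewett theorem [HS12]. Take a minimal idempotent $\mathcal U$ of $\beta\Gamma^+$ and an idempotent $\mathcal V'$ in the compact semigroup $\beta V\cdot\mathcal U$, and put $\mathcal V=\mathcal U\mathcal V'$. Each substitution maps $\mathcal V$ to an idempotent below $\mathcal U$, hence to $\mathcal U$.

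*One residue per chain.* Let $F=\{b_1>\dots>b_r\}\subseteq S_p$ lie in one chain. For $\bar v\in V^r$, put
$$w^0=v_1(\ast)\cdots v_r(\ast),\qquad w^1=v_1(b_1)\cdots v_r(b_r).$$
"For most $\bar v$" refers to the $r$-th tensor power of $\mathcal V$. Both $w^0$ and $w^1$ map this ultrafilter to $\mathcal U$.

Let $c(s,F)$ be the value of $\chi(sw^0,sw^1)$ for most $\bar v$. Since separation persists, for every $a\in F$ we have
$$c(s,\{b\in F:b\ge a\})\in\{\,=,\ c(s,F)\,\}.\tag{†}$$

For each chain $i$ meeting $S_p$, fix an ultrafilter on the finite subsets of its intersection with $S_p$ that contains every set $\{F:a\in F\}$. Let $c_i(s)$ be the limit of $c(s,F)$ along this ultrafilter.

There are at most $d$ values $c_i(s)$, so for each $s$ some residue modulo $d+1$ is not among them. Hence there is a residue $m$ such that
$$A=\{s:\ c_i(s)\ne m\text{ for all }i\}\in\mathcal U.$$
Put $A^*=\{s\in A:s^{-1}A\in\mathcal U\}$. As $\mathcal U$ is idempotent, $A^*\in\mathcal U$, and $s^{-1}A^*\in\mathcal U$ for every $s\in A^*$.

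*Building $q$.* Start with a fixed word of $A^*$. Suppose that the histories built so far are denoted by a finite set $H\subseteq A^*$ of words of length $k$. A bookkeeping gives $a\in\{a_0,\dots,a_k\}$, in chain $i$, with each coordinate treated infinitely often.

Choose $F\ni a$ such that $c(s,F)=c_i(s)$ for all $s\in H$. Form $w^0$ and $w^1$ from $\{b\in F:b\ge a\}$. By (†), for most $\bar v$ and all $s\in H$,
$$\chi(sw^0,sw^1)\ne m\qquad\text{and}\qquad sw^0,\,sw^1\in A^*.$$
The pair denoted by such $w^0,w^1$ is an $a$-move. We take it as the next pair of $q$.

*The image.* Take two or three distinct points in the image of $[q]$. By uniform continuity, there is a longest history $s$ of $q$ such that all of them lie in the image of $[q_s]$. The two extensions of $s$ are not equivalent, by maximality. So they are separated at some node $\nu$ with $|\nu|\not\equiv m$.

Again by maximality, the points do not all lie above the same child of $\nu$. Thus two points split exactly at $\nu$, and three points cannot pairwise split at one node. ∎

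*Proof of Theorem 5.1.* Cardinals are preserved by Lemmas 5.2 and 5.3. By continuous reading and Lemma 5.4, every real of the extension is a branch of a binary tree of the ground model. In case (1), this tree can also be taken to omit a residue modulo $d+1$. There are $\aleph_1$ such trees. It remains to show that $\mathfrak l_d>\aleph_1$ in case (1).

Let $\dot T_\xi$, for $\xi<\omega_1$, be names for subtrees of $2^{<\omega}$ that each omit a residue modulo $d$. For each $\xi$, fix a maximal antichain of conditions that read $\dot T_\xi$ continuously. By Lemma 5.3, we can choose in each chain $i<d$ an element $b_i$ above all coordinates of that chain used by these conditions.

For a sequence $y$ defined on these $d$ coordinates, let $x(y)$ be their interleaving, so that $x(y)(dk+i)=y(k)(b_i)$.

Suppose that $p$ forces that $x(z)\in[\dot T_\xi]$ and that $\dot T_\xi$ omits the residue $i$. We may assume that $S_p$ contains every $b_j$, and that $p$ extends a member $r$ of the antichain, with reading $g$.

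For every $y\in[p]$, the tree $g(y{\restriction}S_r)$ omits $i$ and has $x(y)$ as a branch. Indeed, a failure would be witnessed by a finite history $s$, and then forced by $p_s$.

Now take two points of $[p]$ that differ only by one $b_i$-move. They agree on $S_r$, and their interleavings first differ at a position congruent to $i$. This is a contradiction. So $x(z)$ is a branch of none of the trees. ∎

## 6. Decidability and complexity

### 6.1 Computing the dimension

**Proposition 6.1.** *The dimension is computable in polynomial space. It is PSPACE-hard to distinguish dimension $1$ from dimension $\infty$.*

*Proof.* To test whether $\dim(\mathcal A)\le d$, for $d\le|Q|$, guess $u$, a word of $E$ and $d$ forks letter by letter. Store only the types of the factors in Definition 3.1, and the first letters of the words $y$ and $z$. All the conditions can be checked on this data, and Savitch's theorem applies.

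For hardness, let $\mathcal N$ be an NFA over $\Gamma$. Build an automaton reading the words $u\#w$, with $u\in\Gamma^*$ and $w\in\{0,1\}^\omega$. It can either run $\mathcal N$ on $u$ and accept if $\mathcal N$ does, or ignore $u$ and run $\mathcal K_1$ on $w$.

If $\mathcal N$ is universal, one token for each $u$ suffices. The dimension is then $\infty$, by Proposition 3.3.

If $\mathcal N$ rejects some $u$, then the automaton needs $\mathrm{tok}(\mathcal K_1)=\mathfrak c$ tokens, in every model of ZFC. By Proposition 3.5 and Theorem 5.1(1) with $d=1$, its dimension is $1$. Universality of NFAs is PSPACE-complete. ∎

*Proof of Theorem B.* The dimension is computable, so it is the same in every model. Let $M_d$ be a model given by Theorem 5.1(1). By Lemma 2.2 and Propositions 3.3 and 3.5, in $M_d$ we have
$$\mathrm{tok}(\mathcal A)=\aleph_2\ \text{ if }\dim(\mathcal A)\le d,\qquad \mathrm{tok}(\mathcal A)\le\aleph_1\ \text{ if }\dim(\mathcal A)>d.$$

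Item 1 follows from $\mathfrak l_1=\mathfrak c$ and the model $M_1$. Item 2 follows from Lemma 2.2 and Theorem 5.1(2).

For item 3, if $\dim(\mathcal A)\ge\dim(\mathcal B)$ then
$$\mathrm{tok}(\mathcal A)\le\max(\mathfrak l_{\dim(\mathcal B)},\mathfrak{loc})\le\max(\mathrm{tok}(\mathcal B),\mathfrak{loc}).$$
Otherwise the inequality fails in $M_{\dim(\mathcal A)}$.

The independence statement is witnessed by $M_1$ and $M_{\dim(\mathcal A)}$. PSPACE-completeness follows from Proposition 6.1, taking for $\mathcal B$ in item 3 a fixed deterministic automaton. ∎

*Proof of Theorem A.* Only the last sentence remains. We have $\mathrm{tok}(\mathcal K_d)=\mathfrak l_d$. The disjoint union of $\mathcal K_d$ and $\mathcal M$, on disjoint alphabets, needs $\max(\mathfrak l_d,\mathfrak{loc})$ tokens. Both numbers equal $\aleph_2$ in $M_j$ exactly when $j\ge d$. So both automata have dimension $d$. ∎

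In particular, the $\aleph_1$-explorability of the four-state automaton $\mathcal K_2$ is independent of ZFC.

### 6.2 Covering numbers definable in MSO

Let $\varphi(X,x)$ be an MSO formula on the infinite binary tree, where $X$ is a set of nodes and $x$ is a branch. Put $B_X=\{x:\varphi(X,x)\}$. Let $\mathrm{cov}(\varphi)$ be the least infinite $\kappa$ such that some $\kappa$ of the sets $B_X$ cover the union of all of them.

Examples include the dominating number, the covering number of the meagre ideal, and all the $\mathfrak l_d$.

**Theorem 6.2.** *From $\varphi$ one can compute $d\in\{1,2,\dots,\infty\}$ such that*
$$\mathfrak l_d\le\mathrm{cov}(\varphi)\le\max(\mathfrak l_d,\mathfrak{loc}).$$
*Consequently, the three provability problems of Theorem B are decidable for the cardinals $\mathrm{cov}(\varphi)$.*

*Proof.* By Rabin's theorem [Rab69], $\varphi$ is recognized by a parity tree automaton $\mathcal T$, where $x$ is given by marking its nodes.

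Given $X$, label each node by its membership in $X$ and by two sets of states, one for each child. Each set consists of the states from which $\mathcal T$ accepts the unmarked subtree of $X$ rooted at that child.

The correct labellings form a regular tree language. Let $\mathcal S$ be a parity automaton for it, in which every state accepts some tree. Whether $\varphi(X,x)$ holds is an $\omega$-regular property of the sequence of labels and directions along $x$, since one can guess the run of $\mathcal T$ along $x$.

Let $\mathcal A$ be a parity automaton that reads a dummy letter followed by $x$. At each node, it guesses a transition of $\mathcal S$ before reading the next direction. It accepts if the resulting path satisfies the parity condition of $\mathcal S$, and its labels and directions have the property above.

An accepting run of $\mathcal S$ on the labelling of $X$ gives a resolver accepting all of $B_X$.

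Conversely, suppose that a resolver accepts every branch of a non-empty tree $T$ without leaves. It describes a partial run of $\mathcal S$ on $T$ that is accepting on all branches of $T$. Complete it outside $T$ by accepting runs. The labelling obtained is accepted by $\mathcal S$, so it is the correct labelling of some $X$, and $[T]\subseteq B_X$.

Up to the dummy letter, therefore, $L(\mathcal A)=\bigcup_XB_X$, and $\mathrm{tok}(\mathcal A)\le\mathrm{cov}(\varphi)$. Moreover, each compact set given by Proposition 3.5 is contained in some $B_X$. So $d=\dim(\mathcal A)$ satisfies both inequalities. The three equivalences of Theorem B used only these inequalities. ∎

## Conclusion

We classified parity automata by the number of tokens they need beyond the countable. The dimension determines this number up to $\mathfrak{loc}$, and decides whether ZFC proves it equal to the continuum, or within finitely many cardinals of it. Every finite dimension occurs, and forcing separates any two of them. Under Martin's axiom the uncountable part of the hierarchy collapses.

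Two questions are not answered here. We have not shown that the gap $\mathfrak c=\mathrm{tok}(\mathcal A)^{+(d-1)}$ can occur for $d\ge3$. For $\mathcal K_d$, this is a question about the cardinal $\mathfrak l_d$ alone. Also, the dimension does not distinguish among automata of infinite dimension. These include all $\omega$-explorable automata, and the others have token numbers between $\mathfrak p$ and $\mathfrak{loc}$.
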